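\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\To}{\longrightarrow}
\newcommand{\st}{\stackrel}

\begin{document}

\title[Principal maps and the generating hypothesis]{Principal maps between finite spectra\\ and the range of the generating hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime and every $k$ we construct finite spectra with $d$ cells, of bounded dimension and bounded torsion, carrying $k$ self-maps with essential composite, each of which vanishes on homotopy groups up to degree $\exp(\varepsilon d^{1/3})$. Hence homotopy operations of any fixed order fail to detect maps between finite spectra in every range of degrees which is polynomial in the number of cells.
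\end{abstract}

\maketitle

\section*{Introduction}

A stable homotopy theory has algebraic approximations of increasing order. The first one is the module of homotopy groups. The second one also records tracks between maps, and hence Toda brackets. Baues and Muro classify this secondary structure by a class in translation cohomology, which determines the exact triangles \cite{BM07,BM08}, and they give algebraic models for it in \cite{BM11}. Behind this program is the question of how much of the stable homotopy category is visible at a finite order.

Freyd's \emph{generating hypothesis} \cite{Fre} proposes that, for finite spectra, the first order already suffices. It asserts that
\begin{equation}\label{intro1}
[X,Y]\To\operatorname{Hom}_{\pi_*S}(\pi_*X,\pi_*Y)
\end{equation}
is injective whenever $X$ and $Y$ are finite. The maps in the kernel of (\ref{intro1}) are termed \emph{ghosts}. If operations of order $k$ were enough to detect maps, then every composite of $k$ ghosts between finite spectra would be trivial. Freyd's hypothesis is open, and we know of no proof of this weaker statement for any $k$.

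In this paper we ask how many homotopy groups such a statement would need. We fix a prime $p$, an order $k$, and a suitable range of dimensions, and we only allow torsion of exponent $p$ in homology. The main result (Theorem \ref{main}) provides, for all large $d$, a spectrum $X$ of this kind with at most $d$ cells and an essential composite
\[
X\st{\varphi_1}\To\Sigma X\st{\Sigma\varphi_2}\To\cdots\To\Sigma^kX
\]
such that
\begin{equation}\label{intro2}
\pi_n(\varphi_j)=0\quad\text{for all $j$ and all }n\leq\exp(\varepsilon d^{1/3}).
\end{equation}
Here $\varepsilon>0$ does not depend on $d$. In this range the composite is invisible to all homotopy operations of order $k$ (Corollary \ref{order}). The phenomenon is not particular to homotopy groups: any homology theory which detects these maps must have total rank exponential in $d$ (Theorem \ref{general}).

We do not decide the generating hypothesis, since the range (\ref{intro2}) is finite for each $X$. What separates our examples from a counterexample is an explicit condition. The hypothesis can only be true if the eigenvalues of a certain sequence of matrix pencils, defined by multiplication in stable homotopy, exhaust the algebraic closure of $\F_p$ (Corollary \ref{eigen}).

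Devinatz proved that at odd primes a ghost from a finite spectrum to the sphere is $K$-locally trivial \cite{Dev}. The known negative results concern other categories. Almost split sequences yield ghosts in stable module categories \cite{CCM} and in the $K(n)$-local category \cite{Bar}. Ma and Xu obtain arbitrarily long non-trivial composites of ghosts for $BP_*BP$-comodules and for motivic spectra \cite{MX}, and Ma, Shi, Xu and Zhang do the same for equivariant spectra \cite{MSXZ}. Those motivic and equivariant ghosts become trivial on passing to ordinary spectra. The maps constructed here are essential maps of ordinary finite spectra, and to our knowledge no bound like (\ref{intro2}) was known, even for $k=1$.

Our spectra are smash products of mapping cones, each attached according to four lines in a plane over a large finite field. The cross-ratio of the lines is a parameter, and differentiation with respect to it gives a principal map in the sense of Baues. The ingredients are classical: the four subspace problem \cite{GP}, the description of stable homotopy types by matrix problems \cite{BD}, and the principle that a Kodaira--Spencer class acts trivially on cohomology wherever the cohomology does not jump. We combine them with Burklund's bound on the size of the stable stems \cite{Bur}, which leaves room for only a few jumps in a given range. Complex cobordism shows that the composite is essential.

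Section \ref{back} fixes the terminology. The results are stated in Section \ref{results}, and the construction is described in Section \ref{lines}, together with the three propositions on which it rests. The proofs are collected in Sections \ref{pmain}, \dots, \ref{pmoore}. The Appendix recalls the bound on the stable stems.

\section{Ghosts and principal maps}\label{back}

A prime $p$ is fixed throughout, and all spectra are $p$-local, including the sphere $S$, the integral Eilenberg--Mac Lane spectrum $H\Z$ and the complex cobordism spectrum $MU$. A map is \emph{essential} if it is not null-homotopic.

\subsection*{Ghosts in a range}

A map is an \emph{$N$-ghost} if it induces zero on $\pi_n$ for all $n\leq N$. A spectrum has \emph{length $\leq k$ and dimension $\leq N$} if it admits a filtration with $k$ quotients, each a wedge of spheres of dimensions $\leq N$. Maps out of spectra of length $\leq k$ are the homotopy operations of order $k$ that we have in mind. We write $\tau_{[a,b]}X$ for the Postnikov section of $X$ with homotopy groups in degrees $a,\dots,b$. The following is a version of the usual ghost lemma, compare \cite{Chr}.

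\begin{lem}\label{ghost}
Let $g\colon X\to Y$ be a composite of $k$ maps which are $N$-ghosts.
\begin{enumerate}
\item $gh=0$ for any $h\colon Z\to X$ with $Z$ of length $\leq k$ and dimension $\leq N$.
\item $\tau_{[n,n+k-1]}g=0$ whenever $n+k-1\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
The composite of $h$ with the first factor of $g$ vanishes on the first stage $Z_1$ of the filtration. It therefore factors through $Z/Z_1$, and (1) follows by induction. For (2), a map between $a$-connective spectra which is zero on $\pi_a$ lifts to the $(a+1)$-connective cover of the target. Applying this successively for $a=n,\dots,n+k-1$ we see that $\tau_{[n,n+k-1]}g$ factors through a trivial spectrum.
\end{proof}

\subsection*{Principal maps}

Consider exact triangles
\[
A\To C\st{i}\To X\st{q}\To\Sigma A,\qquad A'\To C'\st{i'}\To X'\st{q'}\To\Sigma A'.
\]
A map $X\to X'$ is \emph{principal} if it is part of a morphism between these triangles. Any $e\colon\Sigma A\to C'$ gives a principal map
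\begin{equation}\label{principal}
i'eq\colon X\To X',
\end{equation}
which lies over the zero maps $A\to A'$ and $C\to C'$. In the language of \cite{Bau,BM08} it is induced by the homotopy pair whose maps are zero and whose track is the self-track of zero given by $e$. Our examples are built from maps of this form.

\subsection*{Unramified extensions of the sphere}

Let $m\geq1$ and $\F=\F_{p^m}$. We choose a monic polynomial of degree $m$ over $\Z_{(p)}$ which is irreducible mod $p$, and we let $O$ be the ring obtained by adjoining a root. Then $O$ is a discrete valuation ring, finite \'etale over $\Z_{(p)}$, with $O/p=\F$. By \cite[7.5.0.6]{Lur} there is an $E_\infty$-ring $\Sph$ with
\[
\pi_*\Sph=O\otimes\pi_*S.
\]
As a spectrum $\Sph$ is a wedge of $m$ copies of $S$. Thus an $\Sph$-module with $c$ cells is a spectrum with $cm$ cells, in the same dimensions. The smash product of modules over an $E_\infty$-ring will be denoted by $\otimes$.

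\begin{lem}\label{faithful}
An essential map of $\Sph$-modules is essential as a map of spectra.
\end{lem}

\begin{proof}
Since $O$ is \'etale, the multiplication $O\otimes O\to O$ is the projection onto a factor. The corresponding idempotent splits $\Sph$ off $\Sph\wedge\Sph$ as a bimodule. Hence every $\Sph$-module $Y$ is naturally a retract of the free module $\Sph\wedge Y$. If the underlying map of $g$ is null, so is the module map $\Sph\wedge g$, and so is its retract $g$.
\end{proof}

\section{Essential maps which vanish in a long range}\label{results}

\begin{thm}\label{main}
For every prime $p$ and every $k\geq1$ there are constants $D$ and $\varepsilon>0$ such that, for all sufficiently large $d$, there exist a finite spectrum $X$ and maps $\varphi_1,\dots,\varphi_k\colon X\to\Sigma X$ with the following properties.
\begin{enumerate}
\item $X$ has at most $d$ cells, their dimensions lie between $0$ and $D$, and the torsion in the integral homology of $X$ is annihilated by $p$.
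\item Each $\varphi_j$ induces zero on $\pi_n$ for all $n\leq\exp(\varepsilon d^{1/3})$.
\item The composite $\varphi=(\Sigma^{k-1}\varphi_k)\cdots(\Sigma\varphi_2)\varphi_1\colon X\to\Sigma^kX$ is essential.
\end{enumerate}
\end{thm}

The bound on the torsion in (1) excludes a trivial source of examples for $k=1$. Indeed $p^{r-1}$ times the pinch map $S/p^r\to S^1$ is essential, and it vanishes in any prescribed range once $r$ is large. In Theorem \ref{main} only the number of cells is allowed to grow.

Lemma \ref{ghost} gives the following consequence.

\begin{cor}\label{order}
Let $N=\lfloor\exp(\varepsilon d^{1/3})\rfloor$. The essential map $\varphi$ of Theorem \ref{main} induces zero on $[Z,X]$ for every $Z$ of length $\leq k$ and dimension $\leq N$, and $\tau_{[n,n+k-1]}\varphi=0$ whenever $n+k-1\leq N$.
\end{cor}

For instance, let $k=2$ and $n<N$. The groupoid of maps $S^n\to X$ and tracks between them is the fundamental groupoid of $\Omega^\infty\Sigma^{-n}X$, so it only depends on $\tau_{[n,n+1]}X$. Therefore $\varphi$ induces on it a functor isomorphic to the zero functor.

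Theorem \ref{main} is a case of a result about arbitrary homology theories. For a connective spectrum $T$ with finitely generated homotopy groups we set
\[
r_T(N)=\sum_{n\leq N}\dim_{\F_p}(\pi_nT)/p.
\]

\begin{thm}\label{general}
For every prime $p$ and every $k\geq1$ there are constants $b$, $c$, $D$ with the following property. Given $T$ as above and integers $m\geq1$, $N\geq0$ such that
\[
p^m>b\cdot r_T(N),
\]
there exist $X$ and $\varphi_1,\dots,\varphi_k$ satisfying conditions $(1)$ and $(3)$ of Theorem \ref{main} for $d=cm$, such that each $\varphi_j$ induces zero on $T_n(X)$ for all $n\leq N$.
\end{thm}

Both theorems will be proved in Section \ref{pmain}.

\begin{rem}
The exponent $1/3$ in Theorem \ref{main} comes only from the estimate for $r_S(N)$ in the Appendix. Any better upper bound on the ranks of the stable stems would give a longer range.
\end{rem}

\section{The mapping cone of four lines}\label{lines}

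Let $v_l\in\pi_{2p^l-2}MU$ be the coefficient of $x^{p^l}$ in the $p$-series. The $v_l$, $l\geq1$, form part of a set of polynomial generators of $MU_*$ over $\Z_{(p)}$. We write $MU/(y_1,\dots,y_n)$ for the $MU$-module $MU/y_1\otimes\cdots\otimes MU/y_n$, and $1$ for the class of its bottom cell. We need a generalized Moore spectrum, as in \cite{HS}, with some distinguished homotopy classes.

\begin{prop}\label{moore}
For any $n\geq1$ there exist a finite spectrum $B$ with cells in dimensions $\geq0$, positive powers $w_l$ of $v_l$, and elements $x_l\in\pi_{a_l}B$, where $a_l=|w_l|$ and $1\leq l\leq n$, such that $px_l=0$ and there is an equivalence of $MU$-modules
\[
MU\wedge B\simeq MU/(p,w_1^2,\dots,w_n^2)
\]
which carries the Hurewicz image of $x_l$ to $w_l\cdot1$.
\end{prop}

This will be proved in Section \ref{pmoore}.

We fix $k$, apply the proposition with $n=4k$, and divide the elements $x_l$ into $k$ consecutive blocks of four. The construction below is written for the block $x_1,\dots,x_4$. A superscript $(j)$ will indicate the same construction for the $j^{\mathrm{th}}$ block.

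Consider the $\Sph$-modules
\[
A=\bigvee_{l=1}^4\Sigma^{a_l}\Sph,\qquad C=(\Sph\wedge B)\vee(\Sph\wedge B).
\]
A map $A\to C$ is a $2\times4$ matrix with entries in $O\otimes\pi_*B$. As $px_4=0$, the element $tx_4$ makes sense for $t\in\F$, and we define
\begin{equation}\label{matrix}
f_t=\begin{pmatrix}x_1&0&x_3&x_4\\0&x_2&x_3&tx_4\end{pmatrix},\qquad
f'=\begin{pmatrix}0&0&0&0\\0&0&0&x_4\end{pmatrix}.
\end{equation}
Hence $f_t=f_0+tf'$ and $pf_0=0=pf'$. We choose an exact triangle of $\Sph$-modules
\[
A\st{f_t}\To C\st{i}\To X_t\st{q}\To\Sigma A,
\]
and we consider the principal map of type (\ref{principal}) given by the derivative $f'$,
\begin{equation}\label{delta}
\delta_t=(\Sigma i)(\Sigma f')q\colon X_t\To\Sigma X_t.
\end{equation}

Let $Z$ be an $\Sph$-module with finitely generated homotopy groups and let $n\in\Z$. We have finite-dimensional $\F$-vector spaces
\[
G=\pi_n(Z\otimes A)/p,\qquad H=\{h\in\pi_n(Z\otimes C)\,;\,ph=0\}.
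\]
Since $1\otimes f_0$ and $1\otimes f'$ are annihilated by $p$ they induce linear maps $P_0,P_1\colon G\to H$. We call
\[
P(s)=P_0+sP_1
\]
the \emph{pencil of $Z$ in degree $n$}. Notice that $P(t)$ is induced by $1\otimes f_t$ for $t\in\F$. An \emph{eigenvalue} of the pencil is an element $t$ of the algebraic closure of $\F$ such that the rank of $P(t)$ is smaller than the rank of $P(s)$ over the field $\F(s)$.

\begin{prop}\label{vanish}
The pencil has at most $\dim_\F G$ eigenvalues. If $t\in\F$ is not an eigenvalue then $1\otimes\delta_t$ induces zero on $\pi_{n+1}(Z\otimes X_t)$.
\end{prop}

\begin{prop}\label{essential}
For all $t_1,\dots,t_k\in\F$ the map $\delta^{(1)}_{t_1}\otimes\cdots\otimes\delta^{(k)}_{t_k}$ is essential as a map of spectra.
\end{prop}

These two propositions will be proved in Sections \ref{pvanish} and \ref{pessential}.

Take for a moment $k=1$ and $Z=\Sph$. The pencil in degree $n$ is then obtained by extension of scalars from a pencil over $\F_p$ which does not depend on $m$, namely
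\begin{equation}\label{pencil}
\begin{pmatrix}x_1&0&x_3&x_4\\0&x_2&x_3&sx_4\end{pmatrix}\colon
\bigoplus_{l=1}^4(\pi_{n-a_l}S)/p\To\{h\in\pi_nB\,;\,ph=0\}^2.
\end{equation}

\begin{cor}\label{eigen}
If the generating hypothesis holds for finite $p$-local spectra, then every element of $\overline{\F}_p$ is an eigenvalue of $(\ref{pencil})$ for some $n$.
\end{cor}

\begin{proof}
Otherwise we can choose $m$ and $t\in\F_{p^m}$ such that $t$ is not an eigenvalue for any $n$. Then $\delta_t$ is a ghost between finite spectra by Proposition \ref{vanish}, and it is essential by Proposition \ref{essential}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{pmain}

\begin{proof}[Proof of Theorem \ref{general}]
Let $c_0$ be four plus twice the number of cells of $B$, and let $D_0$ be an upper bound for the dimension of $B$ and for the numbers $a_l+1$. Each $X^{(j)}_t$ is an $\Sph$-module with $c_0$ cells, of dimensions between $0$ and $D_0$. We set
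\[
b=4kc_0^{k-1},\qquad c=c_0^k,\qquad D=kD_0.
\]
These constants only depend on $p$ and $k$.

Given $(t_1,\dots,t_k)\in\F^k$ we define
\[
X=X^{(1)}_{t_1}\otimes\cdots\otimes X^{(k)}_{t_k},\qquad
\varphi_j=1\otimes\cdots\otimes\delta^{(j)}_{t_j}\otimes\cdots\otimes1\colon X\To\Sigma X.
\]
Up to sign, the composite $\varphi$ is the map in Proposition \ref{essential}. Hence (3) holds for every choice of parameters.

Condition (1) also holds for every choice. The spectrum $X$ has $cm$ cells, of dimensions between $0$ and $D$. The ring map $MU\to H\Z$ sends each $w_l$ to zero. By Proposition \ref{moore} the module $H\Z\wedge B$ is therefore a wedge of suspensions of $H\Z/p$, and the $x_l$ have trivial Hurewicz image in it. So $H\Z\wedge f_t=0$, and $H\Z\wedge X^{(j)}_t$ is a wedge of suspensions of the $HO$-modules $HO$ and $HO/p$. This class of modules is closed under $\otimes$, so $p$ annihilates the torsion in the homology of $X$.

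It remains to choose the parameters. Fix $j$ and all $t_i$ with $i\neq j$, and let
\[
Z=T\wedge\bigotimes_{i\neq j}X^{(i)}_{t_i}.
\]
The map $T\wedge\varphi_j$ identifies with $1_Z\otimes\delta^{(j)}_{t_j}$. The module $Z\otimes A^{(j)}$ has a filtration with $4c_0^{k-1}$ quotients, each a non-negative suspension of $T\wedge\Sph$. As $O$ is a discrete valuation ring, any exact sequence $M'\to M\to M''$ of finitely generated $O$-modules satisfies
\[
\dim_\F M/p\leq\dim_\F M'/p+\dim_\F M''/p.
\]
Moreover $\pi_*(T\wedge\Sph)=O\otimes\pi_*T$. It follows that
\[
\sum_{n<N}\dim_\F\pi_n(Z\otimes A^{(j)})/p\leq4c_0^{k-1}r_T(N).
\]
By Proposition \ref{vanish} the map $\varphi_j$ induces zero on $T_n(X)$ for all $n\leq N$, except for at most $4c_0^{k-1}r_T(N)$ values of $t_j$.

Summing over $j$ and over the other parameters, the number of tuples in $\F^k$ for which some $\varphi_j$ is non-zero on some $T_n(X)$ with $n\leq N$ is at most
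\[
4kc_0^{k-1}r_T(N)\,p^{m(k-1)}=b\cdot r_T(N)\,p^{m(k-1)}<p^{mk}.
\]
Any of the remaining tuples has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rank} there is a constant $\kappa>0$ with $r_S(N)\leq\exp(\kappa(\log N)^3)$ for $N\geq2$. We define $\varepsilon$ by $\kappa\varepsilon^3=(\log p)/(4c)$, and we take
\[
m=\lfloor d/c\rfloor,\qquad N=\lfloor\exp(\varepsilon d^{1/3})\rfloor.
\]
For large $d$ we have $b\cdot r_S(N)\leq b\,p^{d/(4c)}<p^m$. Hence Theorem \ref{general} applies with $T=S$.
\end{proof}

\section{Proof of Proposition \ref{vanish}}\label{pvanish}

Let $\rho\leq\dim_\F G$ be the rank of $P(s)$ over $\F(s)$. Some $\rho\times\rho$ minor of $P(s)$ is a non-zero polynomial, of degree at most $\rho$. All eigenvalues are roots of it, so the first assertion follows.

Suppose that $t\in\F$ is not an eigenvalue. We claim that
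\begin{equation}\label{nojump}
P_1(\ker P(t))\subset\operatorname{im}P(t).
\end{equation}
Choose $g_1,\dots,g_\rho\in G$ whose images under $P(t)$ form a basis of $\operatorname{im}P(t)$, and let $z\in\ker P(t)$. Then $P(s)z=(s-t)P_1z$, so the $\rho+1$ vectors
\[
P(s)g_1,\dots,P(s)g_\rho,\;P_1z
\]
belong to the image of $P(s)$ over $\F(s)$. They are therefore linearly dependent over $\F(s)$. Their entries are polynomials in $s$, so all maximal minors vanish identically and the vectors remain dependent for $s=t$. The first $\rho$ of them are independent for $s=t$, and (\ref{nojump}) follows.

Now let $y\in\pi_{n+1}(Z\otimes X_t)$ and $z=q_*y\in\pi_n(Z\otimes A)$. By exactness $(f_t)_*z=0$, so the class of $z$ in $G$ lies in $\ker P(t)$. By (\ref{nojump}) there exists $z'\in\pi_n(Z\otimes A)$ with $f'_*z=(f_t)_*z'$. Hence
\[
(\delta_t)_*y=i_*f'_*z=i_*(f_t)_*z'=0.
\]
This completes the proof.\qed

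\section{Proof of Proposition \ref{essential}}\label{pessential}

In this section we work with modules over the $E_\infty$-ring $E=MU\wedge\Sph$, whose homotopy ring is $E_*=O\otimes MU_*$. The functor $MU\wedge-$ from $\Sph$-modules to $E$-modules is exact and symmetric monoidal. By Proposition \ref{moore} it sends $\Sph\wedge B$ to
\[
R=E/p\otimes E/w_1^2\otimes\cdots\otimes E/w_{4k}^2.
\]
The sequence $p,w_1^2,\dots,w_{4k}^2$ is regular, so $\pi_*R=E_*/(p,w_1^2,\dots,w_{4k}^2)$ is concentrated in even degrees. Moreover,
\begin{equation}\label{socle}
w_1w_2\cdots w_{4k}\neq0\quad\text{in }\pi_*R.
\end{equation}
Let $\eta\colon E\to R$ be the inclusion of the bottom cell.

\begin{lem}\label{product}
For any $r\geq1$ there is a map of $E$-modules $\mu\colon R^{\otimes r}\to R$ with $\mu_*(1\otimes\cdots\otimes1)=1$.
\end{lem}

\begin{proof}
Let $y\in E_*$ be a non-zero-divisor. Multiplication by $y$ on $E/y$ vanishes on the bottom cell, so it factors through an element of $\pi_{2|y|+1}(E/y)=0$. Hence the inclusion $E/y\to E/y\otimes E/y$ has a retraction. Tensoring these retractions for $y=p,w_1^2,\dots,w_{4k}^2$ gives the case $r=2$. The general case follows by iteration.
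\end{proof}

We now treat a single block. We lift $t$ to an element of $O$, also denoted by $t$, and consider the column vectors
\[
u_1=\binom10,\quad u_2=\binom01,\quad u_3=\binom11,\quad u_4=\binom1t.
\]
Let $\tilde A=MU\wedge A=\bigvee_l\Sigma^{a_l}E$ and $L=E\vee E$. We define maps $\tilde f,\tilde f'\colon\tilde A\to L$ by writing $w_l$ instead of $x_l$ in (\ref{matrix}). Thus the $l^{\mathrm{th}}$ column of $\tilde f$ is $w_lu_l$. The module $\tilde A$ is free, so Proposition \ref{moore} shows that
\begin{equation}\label{lift}
MU\wedge f_t=\eta\otimes\tilde f,\qquad MU\wedge f'=\eta\otimes\tilde f'
\end{equation}
as maps $\tilde A\to R\otimes L$. We choose an exact triangle
\[
\tilde A\st{\tilde f}\To L\st{\tilde\imath}\To Y\st{\tilde q}\To\Sigma\tilde A
\]
and set $\gamma=(\Sigma\tilde\imath)(\Sigma\tilde f')\tilde q\colon Y\to\Sigma Y$.

\begin{lem}\label{factor}
The map $\eta\otimes\gamma\colon Y\to R\otimes\Sigma Y$ factors through $MU\wedge\delta_t$.
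\end{lem}

\begin{proof}
By (\ref{lift}) the pair $(1_{\tilde A},\eta\otimes1_L)$ is a commutative square from $\tilde f$ to $MU\wedge f_t$, and $(\eta\otimes1_{\tilde A},1_{R\otimes L})$ is a commutative square from $MU\wedge f_t$ to $1_R\otimes\tilde f$. Completing them to morphisms of triangles we obtain
\[
Y\st{\alpha}\To MU\wedge X_t\st{\beta}\To R\otimes Y
\]
with $(MU\wedge q)\alpha=\tilde q$ and $\beta(MU\wedge i)=1_R\otimes\tilde\imath$. Hence, by (\ref{delta}) and (\ref{lift}),
\[
(\Sigma\beta)(MU\wedge\delta_t)\alpha=(1_R\otimes\Sigma\tilde\imath)(\eta\otimes\Sigma\tilde f')\tilde q=\eta\otimes\gamma.\qedhere
\]
\end{proof}

We write $Y^\vee$ for the dual of the finite $E$-module $Y$, and we regard $\gamma$ as an element of $\pi_0W$, where $W=Y^\vee\otimes\Sigma Y$. Let $w=w_1w_2w_3w_4$ and $a=|w|$.

\begin{lem}\label{functional}
There is a map of $E$-modules $\lambda\colon W\to\Sigma^{-a}R$ with $\lambda_*\gamma=\pm w$.
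\end{lem}

\begin{proof}
The exact triangles
\[
\Sigma^{-1}\tilde A^\vee\To Y^\vee\To L^\vee,\qquad\Sigma L\To\Sigma Y\To\Sigma^2\tilde A
\]
induce a filtration $W_0\to W_1\to W$ with
\[
W_0=\tilde A^\vee\otimes L,\quad
W_1/W_0=\Sigma(L^\vee\otimes L)\vee\Sigma(\tilde A^\vee\otimes\tilde A),\quad
W/W_1=\Sigma^2(L^\vee\otimes\tilde A).
\]
These three modules are free. The elements of $\pi_*W_0$ are the graded maps $\tilde A\to L$, and $\gamma$ is, up to sign, the image of $\tilde f'\in\pi_0W_0$. The attaching map of $W_1/W_0$ is given, up to signs, by $h\mapsto h\tilde f$ for $h\colon L\to L$ and by $g\mapsto\tilde fg$ for $g\colon\tilde A\to\tilde A$.

Consider the row vectors
\[
\chi_1=(0,\,t-1),\quad\chi_2=(t^2-t,\,0),\quad\chi_3=(t,\,-t),\quad\chi_4=(-t,\,1).
\]
They satisfy $\chi_lu_l=0$ for each $l$, and
\[
\sum_{l=1}^4u_l\chi_l=
\begin{pmatrix}0&t-1\\0&0\end{pmatrix}+
\begin{pmatrix}0&0\\t^2-t&0\end{pmatrix}+
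\begin{pmatrix}t&-t\\t&-t\end{pmatrix}+
\begin{pmatrix}-t&1\\-t^2&t\end{pmatrix}=0.
\]
Multiplying by a matrix $h$ and taking traces we obtain $\sum_l\chi_lhu_l=0$ for any $2\times2$ matrix $h$ over $E_*$.

Let $\hat w_l$ be the product of the three elements $w_i$ with $1\leq i\leq4$ and $i\neq l$. Since $W_0$ is free we can define $\lambda_0\colon W_0\to\Sigma^{-a}R$ by its effect on homotopy groups. For a map $e\colon\tilde A\to L$ with columns $e_1,\dots,e_4$ we set
\[
\lambda_0(e)=\sum_{l=1}^4\hat w_l\,\chi_le_l\in\pi_*R.
\]
Then $\lambda_0(\tilde f')=\hat w_4w_4=w$. For $h\colon L\to L$ we have
\[
\lambda_0(h\tilde f)=w\sum_l\chi_lhu_l=0,
\]
and for $g=(g_{il})\colon\tilde A\to\tilde A$ we have
\[
\lambda_0(\tilde fg)=\sum_{i,l}g_{il}\,w_i\hat w_l\,\chi_lu_i=0.
\]
In the last sum the terms with $i=l$ vanish because $\chi_lu_l=0$, and the others vanish because they are divisible by $w_i^2$.

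Therefore $\lambda_0$ extends to $W_1$. The obstruction to a further extension to $W$ is a map $\Sigma(L^\vee\otimes\tilde A)\to\Sigma^{-a}R$. It is trivial, since the source is free on generators of odd degree and the homotopy of the target is even.
\end{proof}

\begin{proof}[Proof of Proposition \ref{essential}]
By Lemma \ref{faithful} it is enough to show that the map is essential as a map of $\Sph$-modules. If it were null then $\bigotimes_j(MU\wedge\delta^{(j)}_{t_j})$ would be null, and by Lemma \ref{factor} so would $\bigotimes_j(\eta\otimes\gamma^{(j)})$. This means that the element
\[
1\otimes\cdots\otimes1\otimes\gamma^{(1)}\otimes\cdots\otimes\gamma^{(k)}\in
\pi_0(R^{\otimes k}\otimes W^{(1)}\otimes\cdots\otimes W^{(k)})
\]
would be zero. Apply to it the maps $\lambda^{(j)}$ of Lemma \ref{functional}, followed by the map $\mu\colon R^{\otimes2k}\to R$ of Lemma \ref{product}. All these maps are $E$-linear, so the result is $\pm w_1w_2\cdots w_{4k}\in\pi_*R$. This contradicts (\ref{socle}).
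\end{proof}

\section{Proof of Proposition \ref{moore}}\label{pmoore}

Let $l\geq1$ and $I_l=(p,v_1,\dots,v_{l-1})$. We use the following two theorems.
\begin{itemize}
\item A finite spectrum $V$ with $K(i)_*V=0$ for $i<l$ has a self-map of positive degree which induces an isomorphism on $K(l)_*V$ \cite[Theorem 9]{HS}.
\item The primitive elements of the $MU_*MU$-comodule $MU_*/I_l$ form the polynomial ring $\F_p[v_l]$ \cite{Lan}.
\end{itemize}

We construct finite spectra $V_0\to V_1\to\cdots\to V_n$, beginning with $V_0=S/p$. The inclusion $\iota$ of the bottom cell of $S/p$ satisfies $p\iota=0$, and we also write $\iota$ for its image in $\pi_0V_l$. Suppose that $V=V_{l-1}$ has been constructed together with an equivalence
\[
MU\wedge V\simeq MU/(p,w_1^2,\dots,w_{l-1}^2)
\]
which sends $\iota$ to $1$. Then $K(i)_*V=0$ for $i<l$ and $K(l)_*V\neq0$. Let $v$ be a self-map of $V$ of positive degree inducing an isomorphism on $K(l)_*V$.

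The map $v$ acts on $MU_*V=MU_*/(p,w_1^2,\dots,w_{l-1}^2)$ as multiplication by a primitive element. The reduction of this element mod $I_l$ is either zero or of the form $\nu v_l^e$ with $\nu$ an integer prime to $p$ and $e\geq1$. Let $y\in MU_*$ be $0$ or $\nu v_l^e$, accordingly. The ideal $I_l$ is nilpotent in $MU_*V$, so the $MU$-module map
\[
\theta=1\wedge v-y
\]
acts nilpotently on the homotopy groups of $MU\wedge V$. This $MU$-module has finitely many cells, hence $\theta$ is nilpotent by the argument of Lemma \ref{ghost} (1). Since $v$ is not nilpotent on $K(l)_*V$, the case $y=0$ cannot occur.

In the graded endomorphism ring of the $MU$-module $MU\wedge V$ the element $y$ is central, and both $p$ and $\theta$ are nilpotent. The binomial theorem gives $(1\wedge v)^{p^r}=y^{p^r}$ for large $r$. Moreover, some power of $\nu$ is equal to $1$ in this ring. After replacing $v$ by a power we can therefore assume that $1\wedge v$ is multiplication by a positive power $w_l$ of $v_l$.

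Let $V_l$ be the mapping cone of $v^2$. Then
\[
MU\wedge V_l\simeq(MU\wedge V_{l-1})\otimes MU/w_l^2,
\]
compatibly with the inclusion of $MU\wedge V_{l-1}$. This completes the inductive step. Finally we take $B=V_n$, and we let $x_l$ be the image in $\pi_*B$ of $v\iota\in\pi_*V_{l-1}$. Then $px_l=0$ because $p\iota=0$, and the Hurewicz image of $x_l$ is $w_l\cdot1$.\qed

\appendix

\section{The rank of the stable stems}

The following estimate is due to Burklund \cite[Theorem 1.3]{Bur}. We recall the argument in the crude form which suffices here.

\begin{prop}\label{rank}
There is a constant $\kappa$, depending on $p$, such that $r_S(N)\leq\exp(\kappa(\log N)^3)$ for all $N\geq2$.
\end{prop}

\begin{proof}
Let $0<n\leq N$. By the vanishing line in the Adams spectral sequence \cite[3.4.5]{Rav}, only filtrations $\leq n+1$ contribute to $\pi_nS$. Hence $\dim_{\F_p}(\pi_nS)/p$ is at most the dimension of the $E_1$-term of the May spectral sequence \cite[3.2]{Rav} in stem $n$ and filtrations $\leq n+1$.

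For $p=2$ this $E_1$-term is generated by classes $h_{i,j}$ in stem $2^j(2^i-1)-1$. For odd $p$ it is generated by classes $h_{i,j}$, $b_{i,j}$ and $a_i$ in stems $2p^j(p^i-1)-1$, $2p^{j+1}(p^i-1)-2$ and $2p^i-2$. In both cases $O((\log N)^2)$ generators have stem at most $N$. Every generator has positive filtration, so it occurs with exponent at most $N+1$ in the monomials under consideration. The number of these monomials is therefore at most $(N+2)^{O((\log N)^2)}$. The proposition follows by summing over $n$.
\end{proof}

\begin{thebibliography}{MSXZ}

\bibitem[Bar]{Bar} T. Barthel, \emph{Auslander--Reiten sequences, Brown--Comenetz duality, and the $K(n)$-local generating hypothesis}, Algebr. Represent. Theory 20 (2017).

\bibitem[Bau]{Bau} H.-J. Baues, \emph{On the cohomology of categories, universal Toda brackets and homotopy pairs}, $K$-Theory 11 (1997).

\bibitem[BD]{BD} H.-J. Baues and Yu. Drozd, \emph{Classification of stable homotopy types with torsion-free homology}, Topology 40 (2001).

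\bibitem[BM07]{BM07} H.-J. Baues and F. Muro, \emph{The homotopy category of pseudofunctors and translation cohomology}, J. Pure Appl. Algebra 211 (2007).

\bibitem[BM08]{BM08} H.-J. Baues and F. Muro, \emph{Cohomologically triangulated categories I}, J. $K$-Theory 1 (2008).

\bibitem[BM11]{BM11} H.-J. Baues and F. Muro, \emph{The algebra of secondary homotopy operations in ring spectra}, Proc. London Math. Soc. 102 (2011).

\bibitem[Bur]{Bur} R. Burklund, \emph{How big are the stable homotopy groups of spheres?}, with an appendix joint with A. Senger, arXiv:2203.00670.

\bibitem[CCM]{CCM} J. F. Carlson, S. K. Chebolu and J. Min\'a\v{c}, \emph{Freyd's generating hypothesis with almost split sequences}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem[Chr]{Chr} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998).

\bibitem[Dev]{Dev} E. S. Devinatz, \emph{$K$-theory and the generating hypothesis}, Amer. J. Math. 112 (1990).

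\bibitem[Fre]{Fre} P. Freyd, \emph{Stable homotopy}, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966.

\bibitem[GP]{GP} I. M. Gelfand and V. A. Ponomarev, \emph{Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space}, Colloq. Math. Soc. J\'anos Bolyai 5, North-Holland, 1972.

\bibitem[HS]{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).

\bibitem[Lan]{Lan} P. S. Landweber, \emph{Annihilator ideals and primitive elements in complex bordism}, Illinois J. Math. 17 (1973).

\bibitem[Lur]{Lur} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MSXZ]{MSXZ} S. Ma, X. D. Shi, Z. Xu and S. Zhang, \emph{Equivariant generating hypotheses for finite groups}, arXiv:2609.24390.

\bibitem[MX]{MX} S. Ma and Z. Xu, \emph{Generating hypotheses along the motivic deformation}, arXiv:2609.15253.

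\bibitem[Rav]{Rav} D. C. Ravenel, \emph{Complex Cobordism and Stable Homotopy Groups of Spheres}, Academic Press, 1986.

\end{thebibliography}

\end{document}
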